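\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace*{5mm}

\begin{center}
{\Large\bf Ghost-Free Graviton Localization from a\\[2mm]
Covariant Deformation in Warped Spacetime}
\end{center}

\vspace{1cm}
\begin{abstract}
We construct a nonlinear, generally covariant theory of five-dimensional
gravity between two branes in which the massless graviton has any prescribed
smooth, nodeless wavefunction. The bulk contains one scalar with a cubic
Galileon interaction, and the field equations are of second order. Every vacuum
solution of four-dimensional general relativity lifts to an exact solution.
Around each of these we diagonalize the full quadratic action and find no ghost
kinetic terms, no negative squared masses, and no massless field besides the
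graviton. This holds even when the warp factor violates the null energy
condition. For power-law wavefunctions the theory is a nonlinear completion of
the tensor sector of the emergent gravity model of Gherghetta, Peloso and
Poppitz, for all values of its mass parameter. The rest of that model cannot be
kept, since we show that its vector sector contains a ghost. Brane matter feels
Einstein gravity at long distances. At short distances the potential can be any
power steeper than $1/r$, including the powers between $1/r$ and $1/r^2$ that
the power-law backgrounds of a bulk dilaton cannot produce.
\end{abstract}

\newpage

\section{Introduction}

In a slice of AdS$_5$ the zero mode of a scalar or a fermion can be moved along
the fifth dimension by adjusting bulk and boundary masses~\cite{gp}, whereas
the Randall-Sundrum (RS) graviton stays at the UV brane~\cite{rs}. Gherghetta,
Peloso and Poppitz (GPP) observed that mass terms can move the graviton as
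well~\cite{gpp}. With one relation between the bulk and brane masses they
obtained a massless tensor mode with wavefunction $e^{-(1-4\alpha)ky}$, where
$k$ is the AdS curvature, $y$ is the proper distance and $\alpha$ is any real
number. For $\alpha>1/4$ the mode lives near the IR brane, which suggests that
the graviton is composite, and at short distances the Newtonian potential turns
into $1/r^{8\alpha-1}$.

The GPP model is defined only to quadratic order. Its authors left two problems
open: to find nonlinear terms that preserve four-dimensional (4D) general
covariance, and to recover the correct force between sources whose
energy-momentum tensor has a trace. A later model with a position-dependent
graviton mass~\cite{es} is also linear. Kiritsis and Nitti~\cite{kn} took a
covariant route, in which a bulk dilaton reshapes the geometry. Dilaton models
with power-law warping have since been studied in detail~\cite{cis,ij}, and
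their scalar spectra are well understood~\cite{ls,drmqs}. These models obey the
null energy condition (NEC), which restricts the graviton wavefunction. In the
GPP family it excludes the whole interval $0<\alpha<3/8$, in which the graviton
leaves the UV brane, becomes flat, and begins to localize in the IR. Violating
the NEC with a wrong-sign scalar, or with a fluctuating brane of negative
tension, introduces a ghost~\cite{kn,prz}.

The work closest to ours is that of Avgoustidis, Niedermann, Padilla and
Saffin~\cite{anps}, who found families of warped two-brane backgrounds supported
by a bulk Galileon~\cite{nrt,kgb}. They checked the sign of the scalar's
time-derivative term on a fixed metric, and left the metric perturbations and
the stability of the radion for future work.

In this paper we show that the absence of ghosts and tachyons places no
restriction on the graviton wavefunction. Given any smooth positive function
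$w(z)$ on a finite interval, we write down a covariant five-dimensional (5D)
action with second order field equations, whose massless graviton is distributed
along the conformal coordinate $z$ with density $w$. All the other modes are
massive and have healthy kinetic terms. The analysis includes every metric
perturbation and both boundaries, and does not assume a small backreaction.

The paper is organized as follows, with these main results:
\begin{itemize}
\item In Section 2 we revisit the mass deformation. Its tensor sector is
healthy. However, contrary to the conclusion of~\cite{gpp}, its vector sector
has a ghost and no 4D gauge invariance for every $\alpha\neq0$. The exact
Green's function of that sector is given in Appendix A. A completion must
therefore change the quadratic action outside the tensor sector.
\item The covariant action is presented in Section 3, with some details in
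Appendix B. It contains nonlinear 4D vacuum gravity as an exact truncation.
\item In Section 4 we diagonalize the quadratic action by a change of variables
that is local in the four ordinary dimensions. We obtain one massless graviton,
a tower of Fierz--Pauli fields, and a tower of massive scalars. Two inequalities
guarantee that the scalars are healthy, and they can be met for every $w$.
\item In Section 5 we couple the theory to matter. The GPP wavefunctions,
Kaluza-Klein masses and Planck mass are reproduced for all $\alpha$, and the
long range force has the tensor structure of general relativity. We compute the
short range force including its scalar part, with the derivation in Appendix C.
We also show that any finite list of Kaluza-Klein graviton masses and couplings
can be realized.
\item In Section 6 we discuss the range of validity and the questions that
remain open.
\end{itemize}
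Several of our tools come from cosmology, with time replaced by the fifth
coordinate. These are the unitary gauge and the use of an extrinsic curvature
term to violate the NEC stably~\cite{clns,kgb}, the reconstruction of a Galileon
action from the desired perturbations~\cite{lmr,is}, and the monotonic quantity
that underlies the no-go theorems of~\cite{lmr,kob}. The present problem differs
in that the branes contribute to the scalar kinetic term, and one of them always
does so with the wrong sign. The main step is to show that this does not produce
a ghost.

\section{Warped gravity with graviton mass terms}

\subsection{The tensor sector}

We use conformal coordinates, with warp factor $A=1/(kz)=e^{-ky}$. The UV brane
is at $z_0=1/k$ and the IR brane is at $z_1=L$. Integrals over $z$ run from $z_0$
to $z_1$, a prime denotes $\partial_z$, and the signature is mostly plus. The
perturbed metric is:
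\begin{equation}
ds^2=A^2\left[(1+\phi)^2dz^2+(\eta_{\mu\nu}+h_{\mu\nu})
(dx^\mu+B^\mu dz)(dx^\nu+B^\nu dz)\right].
\end{equation}
Let ${\cal E}_{\mu\nu}(h)$ be the linearized 4D Einstein tensor and
$h=h^\mu_\mu$, and define:
\begin{align}
{\cal L}_{EH}(h)&=-\tfrac12h^{\mu\nu}{\cal E}_{\mu\nu}(h)~, &
R^{(1)}(h)&=\partial^\mu\partial^\nu h_{\mu\nu}-\Box h=-{\cal E}^\mu_\mu(h)~,
\nonumber\\
\langle h,\tilde h\rangle&=h_{\mu\nu}\tilde h^{\mu\nu}-h\,\tilde h~, &
E_{\mu\nu}&=\tfrac12\left(h'_{\mu\nu}-\partial_\mu B_\nu-\partial_\nu B_\mu\right).
\label{defs}
\end{align}
The quadratic RS action, with 5D Planck scale $M$, is:
\begin{equation}
S_{RS}=M^3\!\int\! d^5x\,A^3\left[{\cal L}_{EH}(h)+\phi R^{(1)}(h)
-\langle E+kA\phi\,\eta,\,E+kA\phi\,\eta\rangle\right].
\label{srs}
\end{equation}
This is a special case of Eq.~(\ref{quad}), which we derive below. The
deformation of~\cite{gpp} adds:
\begin{equation}
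\Delta S=-aM^3k^2\!\int\! d^5x\,A^5\left(h_{\mu\nu}h^{\mu\nu}+2B_\mu B^\mu\right)
+\alpha M^3k\!\int\! d^4x\left[A^4h_{\mu\nu}h^{\mu\nu}\right]_{z_0}^{z_1}+\dots
\label{mass}
\end{equation}
The omitted terms contain $h$, $\phi$ or the brane displacements, and will play
no role. A massless tensor mode exists when:
\begin{equation}
a=4\alpha(\alpha-1)~,
\label{tuning}
\end{equation}
which covers both branches $\alpha_\pm$ of~\cite{gpp}.

For a transverse and traceless perturbation we set
$h_{\mu\nu}=A^{-4\alpha}\chi_{\mu\nu}$. Using $A'=-kA^2$ and (\ref{tuning}), any
function $f=A^{-4\alpha}\chi$ satisfies:
\begin{equation}
A^{3-8\alpha}\chi'^2=A^3f'^2+4ak^2A^5f^2-\left(4\alpha kA^4f^2\right)'~.
\label{square}
\end{equation}
The tensor action is therefore:
\begin{equation}
S_T=-\frac{M^3}{4}\int d^5x\;w(z)\left(\partial_\lambda\chi_{\mu\nu}
\partial^\lambda\chi^{\mu\nu}+\chi'_{\mu\nu}\chi'^{\mu\nu}\right),
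\label{st}
\end{equation}
with no boundary terms, and with the weight:
\begin{equation}
w=(kz)^{8\alpha-3}~.
\label{wgpp}
\end{equation}
For any smooth positive weight, normalized to $w(z_0)=1$, the modes of (\ref{st})
are defined by:
\begin{equation}
-(wf_n')'=m_n^2\,wf_n~,\qquad f_n'(z_0)=f_n'(z_1)=0~,\qquad
\int dz\,wf_nf_l=\delta_{nl}~.
\label{sl}
\end{equation}
The lowest has $m_0=0$ and $f_0=W^{-1/2}$, where $W\equiv\int dz\,w$. All the
others have $m_n^2>0$. The Planck mass, Green's function and short range
potential that GPP computed on the UV brane follow from (\ref{st}) and
(\ref{wgpp}). This is the part of their model that we wish to keep.

\subsection{A ghost in the vector sector}

Consider perturbations that depend only on $t$, $x^3$ and $z$. The components:
\begin{equation}
v_0\equiv h_{01}~,\qquad v_3\equiv h_{31}~,\qquad v_5\equiv B_1~,
\end{equation}
are the only ones that are odd under reflection of $x^1$ and even under
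reflection of $x^2$. Hence they decouple from all the others, whatever the
omitted terms in (\ref{mass}) may be. Let $I,J\in\{0,3,5\}$, $r,s\in\{0,3\}$ and
$v_{IJ}=\partial_Iv_J-\partial_Jv_I$. Then (\ref{srs}) and (\ref{mass}) give:
\begin{equation}
S_V=-M^3\!\int\! d^5x\left(\tfrac14A^3v_{IJ}v^{IJ}+2ak^2A^5v_Iv^I\right)
+2\alpha M^3k\!\int\! d^4x\left[A^4v_rv^r\right]_{z_0}^{z_1}.
\label{sv}
\end{equation}
Take initial data with $\partial_tv_3=\partial_tv_5=0$ and:
\begin{equation}
v_0=0~,\qquad v_3=f(z)\cos qx^3~,\qquad
v_5=\frac{\delta}{q}\,g(z)\sin qx^3~.
\end{equation}
Here $f=A^{-4\alpha}$, $\delta$ is a constant, and $g\ge0$ is a smooth bump
function supported away from the branes. These data satisfy the Gauss constraint
and the boundary conditions $v_{5r}=4\alpha kAv_r$. Their average energy per unit
three-volume is:
\begin{align}
{\cal H}&=\frac{M^3}{4}\left\{\int dz\left[A^3(f'-\delta\,g)^2
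+4ak^2A^5\Big(f^2+\frac{\delta^2g^2}{q^2}\Big)\right]
-4\alpha k\left[A^4f^2\right]_{z_0}^{z_1}\right\}\nonumber\\
&=-2\alpha\,\delta\,M^3k\int dz\,A^{4-4\alpha}g+O(\delta^2)~.
\label{energy}
\end{align}
The terms independent of $\delta$ have cancelled by (\ref{square}), and the
coefficient of $\delta^2$ stays bounded as $q\to\infty$. For any $\alpha\ne0$ a
small $\delta$ of the same sign as $\alpha$ makes ${\cal H}$ negative. Rescaling
the data, we conclude that the energy is unbounded below, at arbitrarily short
wavelengths.

The Green's function computed in Appendix A identifies the states responsible. It
has a double pole at $p^2=0$ unless $\alpha=1/2$, and for $0<\alpha<1$ all the
massive vectors have negative norm. It also shows that the action is not
invariant under linearized diffeomorphisms of the brane metric. Thus no choice of
higher order terms can make (\ref{srs}) and (\ref{mass}) covariant or free of
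ghosts. Conserved sources do not excite these modes at linear order, which is why
the tensor calculations of~\cite{gpp} are unaffected.\footnote{Scalar ghosts due
to brane mass terms were found in~\cite{cggp}. In the related model
of~\cite{es} it was noticed that the massless vector has no kinetic term, and the
question was raised whether it leads to a ghost.}

\subsection{The null energy condition}

The simplest covariant way to obtain (\ref{st}) is Einstein gravity with
minimally coupled scalars. In that case $w$ is the cube of the warp
factor~\cite{cehs}, and the metric is
$w^{2/3}(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2)$. For the null vector
$\ell=\partial_t+\partial_z$ one has
$R_{MN}\ell^M\ell^N=3w^{1/3}(w^{-1/3})''$. The NEC is therefore the familiar
convexity condition~\cite{fgpw,kn}:
\begin{equation}
\left(w^{-1/3}\right)''\ge0~.
\label{nec}
\end{equation}
For the weight (\ref{wgpp}) this reads $\alpha(8\alpha-3)\ge0$, and it fails for
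$0<\alpha<3/8$. A change of frame or coordinates cannot help, because $w$ is
determined by the masses $m_n$ and the brane couplings $f_n(z_0)^2$ (see
Section 5.4). To localize the graviton anywhere we need a source that violates
the NEC without being a ghost.

\section{A covariant deformation}

\subsection{The bulk and brane action}

The fields are a 5D metric $G_{MN}$ and a scalar $\Phi$ with the dimension of
length. On the UV and IR branes $\Phi$ is held at the values $z_0$ and $z_1$, as
in the stiff limit of the Goldberger--Wise mechanism~\cite{gw}. With
$X=G^{MN}\partial_M\Phi\,\partial_N\Phi$, the action is:
\begin{align}
S={}&M^3\int d^5x\sqrt{-G}\,\Big[w(\Phi)R_5+\beta(\Phi)\,X\,\Box_5\Phi
+P(\Phi,X)\Big]\nonumber\\
&+M^3\left[\int d^4x\sqrt{-g}\left(2wK-\tfrac13\beta X^{3/2}+\gamma\right)
\right]_{UV}^{IR},
\label{action}\\
P={}&\tfrac13\beta'X^2-\tfrac12\gamma'\,(1+X)+\tfrac14\lambda\,(X-1)^2~.
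\label{pfun}
\end{align}
Here $g_{\mu\nu}$ is the induced metric, and $K$ is the divergence of the unit
normal that points towards increasing $\Phi$. A prime on a function of $\Phi$
denotes its derivative.

We parametrize the couplings $\beta,\gamma,\lambda$ by $w$ and two further smooth
functions $u$ and $\tau$ on $[z_0,z_1]$, where $u$ has no zeros:
\begin{equation}
\theta\equiv\frac wu~,\quad\;
\beta=-w'-3w\theta~,\quad\;
\gamma=-2w'-\tfrac23\beta~,\quad\;
\lambda=\tfrac12\gamma'+3(4w-\tau)\theta^2~.
\label{couplings}
\end{equation}
We will show that the spectrum is healthy provided that, on the whole interval:
\begin{equation}
\rho\equiv-u'-2w>0~,\qquad\qquad \tau>0~.
\label{cond}
\end{equation}

The bulk action belongs to the generalized Galileon class, whose field equations
are of second order in any dimension~\cite{kgb,dgsz}. Being also generally
covariant, it propagates at most the five polarizations of the 5D graviton and
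one scalar. No additional mode appears at the nonlinear level.

Rescaling the metric by a function of $\Phi$ is a field redefinition, and we have
used it to make the vacuum value of $G_{MN}$ flat. In the vacuum
$A^2(\Phi)G_{MN}$ is the AdS$_5$ metric, while $w^{2/3}(\Phi)G_{MN}$ is the
Einstein frame metric. Two known theories are special cases:
\begin{itemize}
\item For $w=A^3$, $u=A^2/k$ and $\tau=0$ we have $\beta=\lambda=\rho=0$,
$\gamma=6kA^4$ and $P=12k^2A^5(1+X)$. In terms of $A^2G_{MN}$ the scalar drops
out and (\ref{action}) is the RS action.
\item For $u=-3w^2/w'$ and $\tau=\rho$ we have $\beta=\lambda=0$, which is
Einstein--dilaton gravity. Then $\rho=w\,(4w'^2-3ww'')/w'^2$, so that $\rho>0$ is
the strict form of the NEC (\ref{nec}).
\end{itemize}
The role of the Galileon term is to make $u$ independent of $w$, and thereby to
separate (\ref{cond}) from the NEC.

\subsection{Exact solutions}

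For configurations in which $\Phi$ is monotonic we can use it as the fifth
coordinate:
\begin{equation}
\Phi=z~,\qquad ds^2=N^2dz^2+g_{\mu\nu}(dx^\mu+B^\mu dz)(dx^\nu+B^\nu dz)~.
\label{gauge}
\end{equation}
The branes then lie exactly at $z_0$ and $z_1$. No field equation is lost by
imposing this gauge in the action. Indeed, any allowed variation $\delta\Phi$ is
undone by the diffeomorphism $-\delta\Phi\,\nabla^M\Phi/X$, which vanishes on the
branes. As shown in Appendix B, the full action becomes:
\begin{equation}
S=M^3\int d^4x\,dz\sqrt{-g}\left[wNR-\frac wN\langle E,E\rangle+F\,E+U\right],
\label{adm}
\end{equation}
with no boundary terms. Here $R$ is the 4D curvature of $g_{\mu\nu}$,
$E_{\mu\nu}=\frac12(g'_{\mu\nu}-\nabla_\mu B_\nu-\nabla_\nu B_\mu)$, $E$ is its
trace, and:
\begin{align}
F&=2w'\left(\frac1N-1\right)+\frac{2\beta}{3}\left(\frac1{N^3}-1\right),
\nonumber\\
U&=-\frac{\gamma'}{2}\frac{(N-1)^2}{N}+\frac\lambda4\frac{(N^2-1)^2}{N^3}~.
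\label{fu}
\end{align}
Only $g_{\mu\nu}$ is differentiated with respect to $z$. Varying it freely on the
branes gives the junction conditions:
\begin{equation}
\frac wN\left(Eg^{\mu\nu}-E^{\mu\nu}\right)+\frac F2\,g^{\mu\nu}
=\pm\frac{T^{\mu\nu}}{2M^3}~,
\end{equation}
where $T^{\mu\nu}$ describes any matter on the UV (upper sign) or IR (lower sign)
brane.

Every term of (\ref{adm}) except the first is at least quadratic in $E_{\mu\nu}$
and $N-1$. At $N=1$ the first term is stationary, with respect to both $N$ and
$g_{\mu\nu}$, whenever $R_{\mu\nu}=0$. It follows that:
\begin{equation}
N=1~,\qquad B^\mu=0~,\qquad g_{\mu\nu}=\bar g_{\mu\nu}(x)~,\qquad
R_{\mu\nu}(\bar g)=0~,
\label{lift}
\end{equation}
solves all the bulk and brane equations in the absence of matter. Moreover, for
an arbitrary $\bar g_{\mu\nu}(x)$ the action reduces to:
\begin{equation}
S=M^3W\int d^4x\sqrt{-\bar g}\,R(\bar g)~.
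\label{eh}
\end{equation}
Thus, as in the RS model~\cite{chr}, the zero mode has the self-interactions of
general relativity to all orders, and it does not source the other modes. Its
masslessness now follows from a gauge symmetry, and the tuning (\ref{tuning}) has
no counterpart. The usual tuning of the 4D cosmological constant remains, and is
built into (\ref{action}).

\subsection{Choice of the couplings}

The conditions (\ref{cond}) can be met for every $w$. For any positive constants
$\epsilon$, $c$ and $z_c$, take:
\begin{equation}
u=-(2+\epsilon)\left(z_c+\int_{z_0}^zd\tilde z\,w(\tilde z)\right),\qquad
\tau=\epsilon\,c^2\,w~.
\label{general}
\end{equation}
Then $u$ has no zeros and $\rho=\epsilon w$. We will see that $c$ is the speed of
scalar waves along the fifth dimension, so that for $c=1$ all the perturbations
share the light cone of the metric.

For the GPP weight (\ref{wgpp}) with $\alpha\neq1/4$ there is a choice with the
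same $\rho$ and $\tau$ in which all the couplings are pure powers. It is
$u=zw/\vartheta$ with $\vartheta=2(1-4\alpha)/(2+\epsilon)$, which gives:
\begin{align}
\beta&=(3-8\alpha-3\vartheta)\,\frac w\Phi~,\qquad
\gamma=\left(4-\tfrac{32}{3}\alpha+2\vartheta\right)\frac w\Phi~,\nonumber\\
\lambda&=(4\alpha-2)\frac{\gamma}{\Phi}+3(4-\epsilon c^2)\,\vartheta^2\frac{w}{\Phi^2}~.
\label{power}
\end{align}
At $\alpha=1/4$ one uses (\ref{general}), which contains a logarithm. The
Galileon term in (\ref{power}) vanishes when $\epsilon=8\alpha/(8\alpha-3)$. As
expected, this value is negative for $0<\alpha<3/8$.

A simple example inside that interval is $\alpha=5/16$ with $\epsilon=c=1$. The
bulk Lagrangian is:
\begin{equation}
{\cal L}=\frac{M^3}{\sqrt{k\Phi}}\left[R_5+\frac{X\,\Box_5\Phi}{\Phi}
+\frac{1+X-2X^2}{4\Phi^2}\right],
\label{example}
\end{equation}
and the brane terms have $\beta=3\gamma=w/\Phi$. This theory will turn out to
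have a short range potential proportional to $r^{-3/2}$.

\section{The spectrum}

\subsection{The quadratic action}

We expand around any of the solutions (\ref{lift}), setting
$g_{\mu\nu}=\bar g_{\mu\nu}+h_{\mu\nu}$ and $N=1+\phi$. The definitions
(\ref{defs}) are now understood with $\bar g_{\mu\nu}$ and its covariant
derivative. From (\ref{couplings}) and (\ref{fu}) we have, to leading order,
$F=6w\theta\phi$ and $U=3(4w-\tau)\theta^2\phi^2$. Since
$\langle E,\bar g\rangle=-3E$ and $\langle\bar g,\bar g\rangle=-12$, the
quadratic action is $M^3\int d^4x\,dz\sqrt{-\bar g}\,{\cal L}_2$ with:
\begin{equation}
{\cal L}_2=w\left[{\cal L}_{EH}(h)+\phi R^{(1)}(h)
-\langle E+\theta\phi\,\bar g,\,E+\theta\phi\,\bar g\rangle\right]
-3\tau\theta^2\phi^2~.
\label{quad}
\end{equation}

The customary split into transverse tensors, transverse vectors and scalars is
singular at $p^2=0$, so that massless modes would need separate
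treatment~\cite{kn}. We avoid this by changing variables in a way that involves
no inverse 4D derivatives. First we trade $\phi$ for a field $\psi$, defined by:
\begin{equation}
\psi'=-\theta\phi~,\qquad\qquad \int dz\left(u\psi'-2w\psi\right)=0~.
\label{psi}
\end{equation}
The second equation fixes the integration constant, because $W\neq0$. The map
from $\phi$ to $\psi$ is invertible, because $\theta$ has no zeros. Next we
define $H_{\mu\nu}$ and $V_\mu$ by:
\begin{equation}
h_{\mu\nu}=H_{\mu\nu}+2\psi\,\bar g_{\mu\nu}~,\qquad
B_\mu=V_\mu+\partial_\mu B~,\qquad
wB\equiv\int_{z_0}^zd\tilde z\left(2w\psi-u\psi'\right).
\label{shift}
\end{equation}
Note that $B$ vanishes on both branes, by (\ref{psi}).

We now evaluate the terms of (\ref{quad}), dropping total 4D derivatives. The
operator ${\cal E}_{\mu\nu}$ is symmetric, and
$R^{(1)}(2\psi\bar g)=-6\Box\psi$. Hence:
\begin{align}
w\,{\cal L}_{EH}(h)&=w\,{\cal L}_{EH}(H)+2w\psi\,R^{(1)}(H)-6w\,\psi\Box\psi~,
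\label{t1}\\
w\phi\,R^{(1)}(h)&=-u\psi'\,R^{(1)}(H)+6u\,\psi'\Box\psi~.
\label{t2}
\end{align}
Let $\widetilde E_{\mu\nu}=\frac12(H'_{\mu\nu}-\nabla_\mu V_\nu-\nabla_\nu V_\mu)$,
so that $E+\theta\phi\,\bar g=\widetilde E-\nabla\nabla B$. On a Ricci-flat
background $\langle\nabla\nabla B,\nabla\nabla B\rangle$ is a total derivative,
and $R^{(1)}$ annihilates $\nabla_\mu V_\nu+\nabla_\nu V_\mu$. Two integrations by
parts then give:
\begin{equation}
-w\langle\widetilde E-\nabla\nabla B,\,\widetilde E-\nabla\nabla B\rangle
=-w\langle\widetilde E,\widetilde E\rangle+wB\,R^{(1)}(H')~.
\label{t3}
\end{equation}
The three terms that mix $H_{\mu\nu}$ with the scalar add up to
$\big(wB\,R^{(1)}(H)\big)'$, whose integral over $z$ vanishes. The action
therefore splits exactly into two parts:
\begin{align}
S_H&=M^3\int d^4x\,dz\sqrt{-\bar g}\;w\left[{\cal L}_{EH}(H)
-\langle\widetilde E,\widetilde E\rangle\right],
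\label{sh}\\
S_\psi&=-3M^3\int d^4x\sqrt{-\bar g}\left[Q(\partial_\mu\psi,\partial^\mu\psi)
+\int dz\,\tau\,\psi'^2\right].
\label{spsi}
\end{align}
The scalar kinetic term is given by the bilinear form:
\begin{equation}
Q(\psi,\tilde\psi)\equiv\int dz\left[u\,(\psi\tilde\psi)'-2w\,\psi\tilde\psi\right]
=\int dz\,\rho\,\psi\tilde\psi+\left[u\,\psi\tilde\psi\right]_{z_0}^{z_1}~.
\label{q}
\end{equation}
In this notation the condition in (\ref{psi}) is $Q(1,\psi)=0$.

\subsection{Tensor and vector modes}

The eigenfunctions $f_n$ of (\ref{sl}) are complete. So are the functions
$f_n'/m_n$ with $n\ge1$, which are orthonormal with the same weight. (If a
function is orthogonal to all of them, its primitive is orthogonal to every $f_n$
with $n\geq1$, and hence constant.) We can thus expand:
\begin{equation}
H_{\mu\nu}=\sum_{n\ge0}f_n(z)\,H^{(n)}_{\mu\nu}(x)~,\qquad
V_\mu=\sum_{n\ge1}f_n'(z)\,V^{(n)}_\mu(x)~.
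\end{equation}
Each $V^{(n)}_\mu$ is removed by a gauge transformation of $H^{(n)}_{\mu\nu}$,
which leaves ${\cal L}_{EH}$ unchanged. This gives:
\begin{equation}
S_H=M^3\int d^4x\sqrt{-\bar g}\,\sum_{n\ge0}\left[{\cal L}_{EH}(H^{(n)})
-\frac{m_n^2}{4}\langle H^{(n)},H^{(n)}\rangle\right].
\label{tower}
\end{equation}
The term $n=0$ is linearized general relativity, with its gauge invariance
intact. The others are Fierz--Pauli actions~\cite{fp} with $m_n^2>0$ and the
correct overall sign. No vector particle remains, either massless or massive. For
transverse and traceless fields (\ref{sh}) coincides with (\ref{st}), for any $u$
and $\tau$.

\subsection{Scalar modes}

Since $u$ has a fixed sign, one of the two boundary terms in (\ref{q}) is
negative. The form $Q$ is indeed indefinite, as $Q(1,1)=-2W$. However, a constant
$\psi$ is just the conformal mode of the massless graviton, which is already
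contained in $H^{(0)}_{\mu\nu}$. What matters is the sign of $Q$ on functions
that obey $Q(1,\psi)=0$.

Let $z_*$ be the brane whose boundary term is negative. This is $z_0$ if $u>0$
and $z_1$ if $u<0$. Let $d\sigma$ be the measure $\rho\,dz$ together with a point
mass $|u|$ on the other brane. It is positive by (\ref{cond}), and:
\begin{equation}
Q(\psi,\tilde\psi)=\int d\sigma\,\psi\tilde\psi-|u(z_*)|\,\psi(z_*)\tilde\psi(z_*)~,
\qquad \int d\sigma=|u(z_*)|-2W~.
\end{equation}
Write $\psi=\psi(z_*)+\zeta$, so that $\zeta(z_*)=0$. The condition $Q(1,\psi)=0$
becomes $2W\psi(z_*)=\int d\sigma\,\zeta$. It also implies
$Q(\psi,\psi)=Q(\psi,\zeta)$. Therefore:
\begin{equation}
Q(\psi,\psi)=\int d\sigma\,\zeta^2+\frac1{2W}\left(\int d\sigma\,\zeta\right)^2~.
\label{positive}
\end{equation}
This is strictly positive unless $\psi$ vanishes, and so there is no scalar ghost.

To find the masses, regard $\int dz\,\tau\psi'^2$ as the squared norm on the
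space of functions with $Q(1,\psi)=0$. A set that is bounded in this norm is
uniformly bounded and equicontinuous, so $Q$ is a compact positive form. By the
spectral theorem there is a complete set of modes $\psi_j$, $j\ge1$, with:
\begin{equation}
Q(\psi_j,\psi_l)=\delta_{jl}~,\qquad
\int dz\,\tau\,\psi_j'\psi_l'=\mu_j^2\,\delta_{jl}~,\qquad
0<\mu_1\le\mu_2\le\dots
\end{equation}
They solve:
\begin{equation}
-(\tau\psi_j')'=\mu_j^2\,\rho\,\psi_j~,\qquad\quad
\tau\psi_j'=\mu_j^2\,u\,\psi_j\quad\text{at both branes}~.
\label{scalareq}
\end{equation}
With $\psi=\sum_j\psi_j(z)\,s_j(x)$, the action becomes that of ordinary massive
scalars:
\begin{equation}
S_\psi=-3M^3\int d^4x\sqrt{-\bar g}\,\sum_j\left[(\partial s_j)^2+\mu_j^2s_j^2\right].
\label{scalars}
\end{equation}

There is an explicit lower bound on the gap. The Cauchy--Schwarz inequality gives
$\zeta^2\le\left(\int dz/\tau\right)\int dz\,\tau\psi'^2$ at every point.
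Inserting this in (\ref{positive}) we find:
\begin{equation}
\mu_1^2\;\ge\;\frac{2W}{u(z_*)^2}\left(\int\frac{dz}{\tau}\right)^{-1}.
\label{gap}
\end{equation}
In particular the radion is stabilized, without any distortion of the chosen
weight $w$.

Neither sign in (\ref{cond}) can be reversed. If $\rho$ or $\tau$ were negative on
some subinterval, a function $\psi$ supported there with $\int dz\,\rho\psi=0$
would have negative kinetic or potential energy, respectively.

Equations (\ref{tower}) and (\ref{scalars}), together with the choice
(\ref{general}), establish our main result. For every smooth positive $w$, the
perturbations around any solution (\ref{lift}) consist of one massless graviton,
massive gravitons and massive scalars, all with healthy kinetic terms. In
particular, the Minkowski vacuum is linearly stable.

\section{Mode properties}

\subsection{Localization and the 4D Planck mass}

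From now on $\bar g_{\mu\nu}=\eta_{\mu\nu}$. The kinetic term of the zero mode is
distributed as $w\,dz$. For the weight (\ref{wgpp}) this equals
$e^{-2(1-4\alpha)ky}dy$, so the wavefunction is $e^{-(1-4\alpha)ky}$. From
(\ref{eh}) the reduced Planck mass is:
\begin{equation}
M_P^2=2M^3W=\frac{M^3}{k\,(4\alpha-1)}\left[(kL)^{2(4\alpha-1)}-1\right].
\end{equation}
Both results agree with those of~\cite{gpp} for an observer on the UV brane, as
do the masses and couplings of all the Kaluza-Klein gravitons. They now hold in a
nonlinear theory, for every real $\alpha$ and any hierarchy $kL$. Matter on the
IR brane couples to the same 4D metric $\bar g_{\mu\nu}$, as covariance requires.

\subsection{Coupling to matter}

A conserved source on the UV brane couples through
$\frac12h_{\mu\nu}T^{\mu\nu}=\frac12H_{\mu\nu}T^{\mu\nu}+\psi\,T$. Integrating out
the fields in (\ref{tower}) and (\ref{scalars}), with their standard propagators,
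gives:
\begin{align}
S_{eff}=\frac1{4M^3}\int\frac{d^4p}{(2\pi)^4}\Bigg[&
\frac{T^*_{\mu\nu}T^{\mu\nu}-\frac12|T|^2}{W\,p^2}
+\sum_{n\ge1}f_n(z_0)^2\,\frac{T^*_{\mu\nu}T^{\mu\nu}-\frac13|T|^2}{p^2+m_n^2}
\nonumber\\
&+\frac13\sum_j\psi_j(z_0)^2\,\frac{|T|^2}{p^2+\mu_j^2}\Bigg]~.
\end{align}
The only massless pole has the coefficient $1/2$ of general relativity. The
bending of light therefore takes its usual value at long distances, up to
exponentially small corrections. This settles the second problem left open
in~\cite{gpp}. With $G_N=1/(8\pi M_P^2)$, the potential of a static mass
${\cal M}$ is:
\begin{equation}
V(r)=-\frac{G_N{\cal M}}{r}\left[1+\frac{4W}3\sum_{n\ge1}f_n(z_0)^2e^{-m_nr}
+\frac{2W}3\sum_j\psi_j(z_0)^2e^{-\mu_jr}\right].
\label{potential}
\end{equation}

Two known results provide checks on the scalar sector. In the RS limit
$\rho=\tau=0$, only the point mass survives in (\ref{positive}), and there is a
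single massless scalar. Its relative strength in (\ref{potential}) is
$u(z_1)/3u(z_0)=1/(3k^2L^2)$, which is that of the radion~\cite{gt}. Next, take
dilaton gravity with $w\propto z_s-z$ and let $z_1\to z_s$. Then
$\psi_j\propto J_0(\mu_j(z_s-z))$, and (\ref{scalareq}) reduces to
$xJ_2(x)=\frac23J_1(x)$ with $x=\mu_j(z_s-z_0)$. This is the mass equation found
for that background in~\cite{drmqs}.

\subsection{Short range modifications of gravity}

Consider the models (\ref{power}) with the graviton localized in the IR, so that
$\xi\equiv4\alpha-1>0$. The sums in (\ref{potential}) are evaluated in
Appendix C. For $1/k\ll r\ll L$, at fixed $\epsilon$ and $c$, the leading term is:
\begin{equation}
V(r)\simeq-\frac{G_N{\cal M}}{r}\;\frac43\left(1+\frac1{2\epsilon\,c^{2\xi}}\right)
\frac{2\,\Gamma(2\xi)}{\xi\,\Gamma(\xi)^2}\left(\frac{L}{2r}\right)^{2\xi}.
\label{short}
\end{equation}
The exponent and the last two factors are those of~\cite{gpp}. The factor $4/3$
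is due to the helicity-zero states of the massive gravitons, and the term in
$1/\epsilon$ is due to the scalars. For a dilaton we have $c=1$ and
$\epsilon=2(\xi+1)/(2\xi-1)$, and the two new factors combine into
$(2\xi+1)/(\xi+1)$. This is the value $2(D-3)/(D-2)$ expected of Einstein gravity
in $D=4+2\xi$ dimensions, which is a further check.

The dilaton requires $\xi>1/2$. Equation (\ref{short}) also covers $0<\xi<1/2$,
where gravity behaves as if spacetime had between four and five dimensions. The
Lagrangian (\ref{example}), which has $\xi=1/4$, is one such case.

\subsection{General Kaluza-Klein spectra}

Since $w$ is arbitrary, we can also prescribe the spectrum instead of the
wavefunction. The functions $\Psi_n=\sqrt w\,f_n$ are the normalized eigenfunctions
of a Schr\"odinger operator with Robin boundary conditions. We use two classical
facts about such operators on a finite interval~\cite{gl,fy}. First, the
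eigenvalues $m_n^2$ and the numbers $\kappa_n=\Psi_n(z_0)^2$ determine the
potential and the boundary conditions. They therefore determine
$w=\Psi_0^2/\kappa_0$, as stated in Section 2.3. Second, take any strictly
increasing $m_n^2$ and any positive $\kappa_n$ such that $m_n=n\pi/d$ and
$\kappa_n=2/d$ for all but finitely many $n$. These are the data of such an
operator on an interval of length $d$. Its potential is smooth, because the
Gel'fand--Levitan kernel is then a finite sum of products of cosines.

Now choose any masses $0=m_0<m_1<\dots<m_{\bar n}$ and any positive
$\kappa_0,\dots,\kappa_{\bar n}$. Complete the list as above, with
$d<(\bar n+1)\pi/m_{\bar n}$. The ground state has no zeros, so
$w=\Psi_0^2/\kappa_0$ is smooth and positive. The functions $f_n=\Psi_n/\sqrt w$
solve (\ref{sl}), with $f_n(z_0)^2=\kappa_n$. The remaining gravitons can be made
as heavy as we like by decreasing $d$. By (\ref{gap}), so can the scalars, by
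increasing $c$. Hence any finite list of distinct graviton masses and nonzero
brane couplings is the entire low-lying spectrum of a theory (\ref{action}) with a
linearly stable vacuum. The last step may require $c>1$, in which case the scalar
is superluminal along the fifth dimension. It is needed only to lift the scalars,
since the graviton spectrum does not depend on $c$.

\section{Discussion and conclusion}

We have shown that the massless graviton can be localized anywhere between two
branes in a nonlinear, generally covariant theory without ghosts. Graviton mass
terms produce the desired tensor modes, but they make the energy of the vector
modes unbounded below. The action (\ref{action}) has the same tensor modes and no
vector modes. It has a stabilized radion, and it reduces to Einstein gravity at
long distances. This remains true for wavefunctions that no matter obeying the
NEC can support.

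The stability condition $u'<-2w$ is the spacelike version of the inequality used
in~\cite{lmr,kob} to exclude nonsingular Galileon cosmologies. When the integral
of $w$ diverges in both directions, it forces $u$ to pass through zero. Between
two branes the integral is finite and this obstruction is absent. In its place
there is a negative brane kinetic term, which Eq.~(\ref{positive}) shows to be
harmless.

The holographic discussion of~\cite{gpp} rests on the tensor two-point function,
which we have left unchanged. There it was attributed to a spin-2 operator of
dimension $4-4\alpha$ or $4\alpha$, depending on the branch. This dimension lies
below the conformal unitarity bound $\Delta\ge4$~\cite{mack} exactly when
$0<\alpha<1$, which is the range in which we found a tower of vector ghosts. In
the models (\ref{power}) the same power laws have a different origin. The bulk
action is not scale invariant, but is multiplied by $s^{8\alpha}$ under
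$(x,z)\to(sx,sz)$. This suggests a dual whose number of degrees of freedom
depends on the scale, although we have not shown that a dual exists.

The same scaling gives a rough estimate of the strength of the interactions. For
parameters of order one, and momenta of order $1/z$ at position $z$, loops are
suppressed by $1/(M^3wz^3)=(k/M)^3(kz)^{-8\alpha}$. When $\alpha\ge0$ and
$M\gg k$ this is small throughout the bulk, however large $L$ may be. This is
only power counting, and the cutoff can be much lower for the extreme spectra of
Section 5.4. Indeed, the limit $\tau\to\infty$ freezes the lapse $N$, as happens
in deconstructed gravity, which has a low strong coupling scale~\cite{drmt}.

Our results are classical, and some questions remain. We have not proved
nonlinear stability. Healthy kinetic terms around (\ref{lift}) also do not exclude
long wavelength instabilities of particular curved solutions, such as that of
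thin black strings~\cite{grla}. Finally, Galileon theories typically admit other
backgrounds on which signals are superluminal~\cite{nrt2}, even when $c\le1$ in
the vacuum. Whether the models with $0<\alpha<3/8$ have a UV completion is
therefore an open problem.

\appendix
\numberwithin{equation}{section}

\section{Green's function of the vector sector}

We add to (\ref{sv}) a source term $\int d^4x\,v_rj^r$ on the UV brane, with
frequency $\omega$ and wavenumber $q$. For $p^2=q^2-\omega^2\neq0$ we split
$v_r=v_r^T+\partial_re$, and similarly $j_r=j_r^T+j_r^L$. Let $\chi$ solve:
\begin{equation}
\chi''=(3-8\alpha)\,kA\,\chi'+p^2\chi~,\qquad\chi'(z_1)=0~.
\label{chi}
\end{equation}
The transverse part has the same action as a tensor mode. Therefore
$M^3v^T_r(z_0)=D\,j^T_r$, where:
\begin{equation}
D(p)=-\frac{\chi(z_0)}{\chi'(z_0)}=\frac1{Wp^2}
+\sum_{n\ge1}\frac{f_n(z_0)^2}{p^2+m_n^2}~.
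\end{equation}

For the longitudinal part we define $\widehat B=v_5-e'$. The bulk equations are:
\begin{equation}
p^2\widehat B+4ak^2A^2v_5=0~,\qquad (A^3\widehat B)'+4ak^2A^5e=0~.
\end{equation}
The combination $\partial_r(\widehat B+4\alpha kAe)$ must vanish at $z_1$, and must
equal $j_r^L/M^3$ at $z_0$. Without the source these are the vector equations and
junction conditions of~\cite{gpp}. Using (\ref{chi}) and (\ref{tuning}), one
verifies that the bulk equations and the relation $v_5=\widehat B+e'$ are solved
by:
\begin{align}
e&=A^{-1-4\alpha}\left[\chi'-4(1-\alpha)kA\chi\right],\nonumber\\
\widehat B&=-4ak^2A^{1-4\alpha}\chi~,\qquad v_5=p^2A^{-1-4\alpha}\chi~.
\end{align}
For this solution $\widehat B+4\alpha kAe=4\alpha kA^{-4\alpha}\chi'$, so the IR
condition holds. (For $\alpha=1$ the solution is unique only up to bulk gauge
transformations, which do not affect the brane values.) The UV condition fixes the
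normalization of $\chi$, and we obtain:
\begin{align}
M^3v_r(z_0)&=\left[D\left(\eta_{rs}-\frac{p_rp_s}{p^2}\right)
+D_L\,\frac{p_rp_s}{p^2}\right]j^s~,\nonumber\\
D_L&=\frac{1-\alpha}{\alpha}\,D+\frac1{4\alpha k}~.
\label{green}
\end{align}

A 4D gauge invariance would act on the brane as $\delta v_r=\partial_r\xi_1$, and
would require $\partial_rj^r=0$. Since (\ref{green}) solves the field equations
for every $j^r$, there is no such invariance when $\alpha\neq0$, and $v_r(z_0)$ is
an observable.

In a theory with positive norms and energies, the response of a real observable
to its own source has the form $\sum_nc_n/(\omega_n^2-\omega^2)$ with $c_n\ge0$,
up to contact terms. The response (\ref{green}) violates this in two ways:
\begin{itemize}
\item The $33$ component is $D+(D_L-D)\,q^2/p^2$. It contains the double pole
$(1-2\alpha)q^2/(\alpha Wp^4)$, which is present unless $\alpha=1/2$.
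\item At $q=0$ the $00$ component is $-D_L$. At the massive poles it has
$c_n=-f_n(z_0)^2(1-\alpha)/\alpha$, which is negative for $0<\alpha<1$. Here
$f_n(z_0)\neq0$ because $f_n'(z_0)=0$.
\end{itemize}
Together these cover every $\alpha\ne0$, in agreement with (\ref{energy}).

\section{The action in unitary gauge}

In the gauge (\ref{gauge}) we have $X=N^{-2}$ and $\sqrt{-G}=N\sqrt{-g}$. The unit
normal is $n^M=N\nabla^M\Phi$, and the extrinsic curvature is
$K_{\mu\nu}=E_{\mu\nu}/N$. The Gauss relation reads:
\begin{equation}
R_5=R-\langle K,K\rangle-2\nabla_M\left(n^MK-n^N\nabla_Nn^M\right).
\end{equation}
We multiply by $w$ and integrate by parts, noting that $n^N\nabla_Nn^M$ is
orthogonal to $\nabla_Mw$. The surface term cancels the term $2wK$ in
(\ref{action}), and leaves the bulk density:
\begin{equation}
\sqrt{-g}\left[wNR-\frac wN\langle E,E\rangle+\frac{2w'}{N}E\right].
\end{equation}
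For the Galileon term we use $\Box_5\Phi=X^{1/2}K+n^M\nabla_MX^{1/2}$, which gives:
\begin{equation}
\beta X\Box_5\Phi=\tfrac23\beta X^{3/2}K-\tfrac13\beta'X^2
+\tfrac13\nabla_M\left(\beta X^{3/2}n^M\right).
\end{equation}
The divergence cancels the second brane term in (\ref{action}), which is of the
kind derived in~\cite{ps}. The middle term cancels the first term of
(\ref{pfun}). Finally, the brane tensions can be written as a bulk integral:
\begin{equation}
\left[\int d^4x\sqrt{-g}\,\gamma\right]_{z_0}^{z_1}
=\int d^4x\,dz\sqrt{-g}\left(\gamma'+\gamma E\right).
\end{equation}
Collecting these contributions we obtain (\ref{adm}), with:
\begin{align}
F&=\gamma+\frac{2w'}{N}+\frac{2\beta}{3N^3}~,\nonumber\\
U&=\gamma'-\frac{\gamma'}2\left(N+\frac1N\right)
+\frac\lambda4N\left(\frac1{N^2}-1\right)^2.
\end{align}
Substituting $\gamma=-2w'-\frac23\beta$ in $F$ gives (\ref{fu}).

\section{Derivation of the gravitational potential}

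For the models (\ref{power}) with $\xi>0$ we have $w=(kz)^{2\xi-1}$,
$\rho=\epsilon w$, $\tau=\epsilon c^2w$ and $u=-(2+\epsilon)zw/(2\xi)$. Setting
$\mu=cm$ for the scalars, both (\ref{sl}) and (\ref{scalareq}) take the form:
\begin{equation}
-(wf')'=m^2wf~,\qquad f'=-b\,m^2z\,f\quad\text{at both branes}~.
\end{equation}
Here $b=0$ for the gravitons and $b=(2+\epsilon)/(2\xi\epsilon)$ for the scalars.
Let $x=m/k$, and define:
\begin{equation}
\widetilde J=J_\xi(x)-b\,xJ_{\xi-1}(x)~,\qquad
\widetilde Y=Y_\xi(x)-b\,xY_{\xi-1}(x)~.
\end{equation}
The solution that obeys the UV condition is:
\begin{equation}
f=(kz)^{1-\xi}\left[\widetilde J\,Y_{\xi-1}(mz)-\widetilde Y\,J_{\xi-1}(mz)\right],
\qquad f(z_0)=\frac2{\pi x}~,
\end{equation}
where the brane value follows from the Wronskian of the Bessel functions.

We first take $L\to\infty$ at fixed $r$. The IR condition then gives eigenvalues
$m$ with spacing $\pi/L$, and:
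\begin{equation}
\int dz\,wf^2\simeq\frac{L}{\pi x}\left(\widetilde J^2+\widetilde Y^2\right).
\end{equation}
For the scalars $Q(f,f)$ is $\epsilon$ times this integral, plus two boundary
terms that can be neglected. The UV term is independent of $L$. The IR term is of
relative order $1/(mL)^2$, because $f=-f'/(b\,m^2L)$ there. The sums in
(\ref{potential}) become integrals:
\begin{equation}
V\simeq-\frac{G_N{\cal M}\,W}{r}\int_0^\infty dm\left[\frac43\,\varrho_0(m)\,e^{-mr}
+\frac{2}{3\epsilon}\,\varrho_b(m)\,e^{-cmr}\right],
\label{integral}
\end{equation}
with the spectral density:
\begin{equation}
\varrho_b(m)=\frac{4}{\pi^2x\,\big(\widetilde J^2+\widetilde Y^2\big)}~.
\end{equation}
The zero mode is negligible in this limit, since $W\simeq(kL)^{2\xi}/(2\xi k)$
grows with $L$.

For $kr\gg1$ the integral is dominated by small $x$. For every $\xi>0$ the ratio
$xY_{\xi-1}(x)/Y_\xi(x)$ vanishes as $x\to0$. Hence
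$\widetilde Y\simeq-\Gamma(\xi)(2/x)^\xi/\pi$ independently of $b$, while
$\widetilde J$ is negligible. Thus:
\begin{equation}
\varrho_b\simeq\frac{4}{x\,\Gamma(\xi)^2}\left(\frac x2\right)^{2\xi},\qquad
W\int_0^\infty dm\,\varrho_b\,e^{-mr}\simeq
\frac{2\,\Gamma(2\xi)}{\xi\,\Gamma(\xi)^2}\left(\frac L{2r}\right)^{2\xi}.
\end{equation}
The scalar integral follows by replacing $r$ with $cr$. Inserting both in
(\ref{integral}) gives (\ref{short}).

\end{document}
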